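\documentclass{scrartcl}
\KOMAoptions{paper=a4,fontsize=10pt}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ab}{A^{\mathrm b}}
\newcommand{\bd}{^{\mathrm b}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\RelInt}{RelInt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\slice}{sl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
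\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the bounded Chow groups of arbitrary tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allermann, Hampe and Rau identified the bounded Chow group of $\RR^n$ with the group of fan cycles. We compute the bounded Chow groups of every polyhedral set in $\RR^n$, in all dimensions and with integer coefficients. No smoothness, compactness or rationality of vertices is assumed. The answer is the cohomology of an explicit complex built from the fan cycles in the stars of the bounded cells. In particular, a cycle in an arbitrary fan is equivalent, within that fan, to its recession cycle. We also show that for singular spaces these groups can be invisible to tropical homology.
\end{abstract}

\section{Introduction}

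Chow groups are easy to define and hard to compute, in tropical as in algebraic geometry. A basic tropical computation is the theorem of Allermann, Hampe and Rau \cite[5.3, 5.7]{AHR}: each cycle in $\RR^n$ is bounded rationally equivalent to exactly one fan cycle, its recession cycle. Fran\c{c}ois and Rau \cite[Section 9]{FR} proved the same for cycles in a matroid fan. Beyond fans, the case of curves is well understood (e.g.\ \cite{BN,MZ}), and Chow groups of zero-cycles on tropical affine manifolds can be infinite-dimensional \cite{SS,MB}.

Here we compute the bounded Chow groups $\Ab_k(X)$ for all $k$ and all polyhedral sets $X\subseteq\RR^n$. This includes every ambient tropical variety allowed in \cite{AHR}. To a suitable polyhedral structure on $X$ we attach a complex $K_k$. Its terms are groups of fan cycles in the stars of the bounded cells, tensored with exterior powers of groups of affine functions. Our main result, theorem \ref{main}, is
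\[
 \Ab_k(X)\cong H^0(K_k).
\]
A fan has only one bounded cell, and we obtain $\Ab_*(X)\cong Z_*^{\mathrm{fan}}(X)$ for \emph{every} fan $X$, whether or not it is smooth, balanced or pure. If $X$ is defined over $\QQ$, we obtain the closed formula
\[
 \Ab_k(X)\otimes\QQ\;\cong\;(\Cl_k\otimes\QQ)\;\oplus\;\bigoplus_{i\ge1}H^i(B,\cZ_{k+i})\otimes\ext^i(\RR/\QQ).
\]
Here $B$ is the bounded part of $X$, the sheaf $\cZ_d$ consists of the $d$-dimensional fan cycles in the stars, and $\Cl_k$ is a higher-dimensional chip-firing group. The formula tells us exactly when all cycles can be moved, up to torsion, onto a skeleton. It also gives a contractible set whose Chow group of curves is uncountable although its tropical homology vanishes in positive degrees.

For the proof we regard rational equivalence as the last differential in a complex of weighted chains. This complex is modelled on Rost's cycle complexes \cite{Ro}. Balancing conditions and corner loci for non-constant weights appear in the work of Esterov \cite{Es} and Mihatsch \cite{Mih}. We show that weighted chains can be cut off, which makes the problem local on $B$. We then move them into fan position by crossing one wall at a time. Complexes assembled from stars are familiar from the tropical Steenbrink spectral sequences \cite{IKMZ,AP,Mik}. Those compute tropical cohomology, and are used in \cite{AP} to construct cycles on smooth projective varieties.

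\section{Preliminaries}

We use cycles, divisors $\phi\cdot Y$ and push-forwards as in \cite{AR,AHR}. In particular, weights may be negative. Tensor and exterior products are taken over $\ZZ$.

\subsection{Polyhedral sets and Chow groups}

A \emph{polyhedron} is given by finitely many inequalities $\ell\ge0$, where $\ell$ is \emph{integer affine}, i.e.\ has integer slope and real constant term. A \emph{polyhedral set} is a finite union of polyhedra. All complexes and fans are finite and consist of such polyhedra.

For a polyhedron $P\subseteq\RR^n$, let $\Lambda_P$ be the lattice of integer vectors parallel to $P$, and $\Aff(P)$ the group of integer affine functions on $P$. The subgroup $\Aff\bd(P)$ of bounded functions consists of those whose linear part vanishes on the recession cone $\Rec(P)$. These groups are torsion-free. Hence so are their exterior powers, and inclusions induce inclusions of exterior powers. We write $P>Q$ if $Q$ is a face of codimension one, and $v_{P/Q}\in\ZZ^n/\Lambda_Q$ for the primitive vector pointing into $P$.

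For a polyhedral set $X$, let $Z_k(X)$ be the group of $k$-cycles supported in $X$. Following \cite[3.1]{AHR}, the \emph{bounded Chow group} $\Ab_k(X)$ is its quotient by the cycles $f_*(\phi\cdot Y)$. Here $Y$ is a $(k+1)$-cycle in some $\RR^N$, the map $f:Y\to X$ is integer affine, and $\phi$ is a bounded rational function on $Y$.

\subsection{Frames and slices}\label{frames}

We will treat real constants as extra variables. A \emph{frame} is a vector $\gamma\in\RR^r_{>0}$, $r\geq 1$, whose entries are linearly independent over $\QQ$. A function $\ell(x)=m\cdot x+a\cdot\gamma$ with $m\in\ZZ^n$, $a\in\ZZ^r$ is \emph{defined over} $\gamma$, and we set $\hat\ell(x,s)=m\cdot x+a\cdot s$.

The \emph{slice} of a subset of $\RR^n\times\RR^r$ is its intersection with $\{s=\gamma\}\cong\RR^n$. Let $R\subseteq\RR^n\times\RR^r_{\ge0}$ be a rational cone with non-empty slice $P$. As $\gamma$ lies on no rational hyperplane, it is an interior point of the projection of $R$. So $P$ meets $\RelInt(R)$, and
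\[
 \dim P=\dim R-r,\qquad \Rec(P)=R\cap\{s=0\}.
\]
Moreover, \emph{the integer linear forms on $R$ inject into $\Aff(P)$}. Indeed, a form vanishing on $P$ depends only on $s$ and vanishes at $\gamma$.

\begin{lemma}\label{frame}
Every finite set $\cH$ of integer affine functions is defined over a frame for which the set of sign vectors $\{(\operatorname{sign}\hat\ell(x,s))_{\ell\in\cH}:x\in\RR^n\}$ does not depend on $s\in\RR^r_{>0}$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\RR$ be the group generated by $1$ and the constant terms, and let $T=\operatorname{Hom}(\Gamma,\RR)$. Each $\ell$ defines a linear form on $\RR^n\times T$. The points of $T$ over which a given sign vector occurs form a relatively open rational cone. Choose a complete unimodular fan in $T$ that subdivides all these cones. The inclusion $\Gamma\to\RR$ is a point of $T$ on no rational hyperplane, so it is interior to a maximal cone. Let $\gamma$ be the basis of $\Gamma$ dual to the generators of that cone.
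\end{proof}

\subsection{Admissible polyhedral structures}

\begin{definition}
A polyhedral structure $\cX$ on $X$ is \emph{admissible} if each cell is a sum $P=P\bd+\Rec(P)$ of a polytope and a pointed cone, where $\Lambda_P=\Lambda_{P\bd}\oplus\Lambda_{\Rec(P)}$ and the primitive edge directions at each vertex of $P\bd$ form a basis of $\Lambda_{P\bd}$.
\end{definition}

Any fan of pointed cones is admissible. In general we need the semistable reduction theorem of Adiprasito, Liu and Temkin \cite[Theorem 2.7]{ALT}. It states that every map of rational conical complexes becomes semistable after subdividing the base, passing to finite index sublattices in the base, and subdividing the base change. \emph{Semistable} means that all cones of source and base are unimodular, and that each cone maps onto a cone, surjectively on lattices.

\begin{proposition}\label{exist}
Every polyhedral set has an admissible structure.
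\end{proposition}

\begin{proof}
Choose a frame for the coordinate functions and the inequalities defining $X$. The corresponding forms $\hat\ell$ cut $\RR^n\times\RR^r_{\ge0}$ into a fan of pointed cones. Make its projection to $\RR^r_{\ge0}$ semistable, and keep the part over the maximal cone containing $\gamma$. We use the generators $b_1,\dots,b_r$ of this cone as a new basis of $\RR^r$. The lattice $\ZZ^n$ is unchanged.

Now every cone is unimodular, with generators of the form $(u_{ia},b_i)$ and $(w_c,0)$. Its slice, if non-empty, is
\[
 \sum_i\gamma_i\conv(u_{i0},u_{i1},\dots)+\cone(w_1,w_2,\dots).
\]
The vectors $u_{ia}-u_{i0}$ ($a>0$) and $w_c$ form a basis of its lattice. So the slices contained in $X$ form an admissible structure.
\end{proof}

Fix an admissible $\cX$ and let $B$ be the union of its bounded cells. The projections $P\to P\bd$ glue to a piecewise integer affine retraction $\pi:X\to B$, and they identify $\Aff\bd(P)$ with $\Aff(P\bd)$.

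We call a complete unimodular fan $\Delta$ \emph{adapted} if each $\Rec(P)$ is a union of its cones. Adapted fans form a directed set under refinement. The cells $P\bd+\delta$ with $\delta\in\Delta$, $\delta\subseteq\Rec(P)$ form an admissible refinement $\cX_\Delta$ of $\cX$ with the same bounded cells. A cycle defined on some $\cX_\Delta$ is called \emph{cellular}. If $\cX$ is a fan, the cellular cycles are precisely the fan cycles in $X$.

\section{Rational equivalence and weighted chains}

\begin{definition}
A \emph{$(d,j)$-chain} $\alpha$ is a polyhedral complex with weights $\alpha_P\in\ext^j\Aff(P)$ on its $d$-cells, up to refinement and up to cells of weight zero. It is \emph{bounded} if $\alpha_P\in\ext^j\Aff\bd(P)$ for all $P$. It is \emph{balanced} at a $(d-1)$-cell $Q$ if
\begin{equation}\label{bal}
 \sum_{P>Q}\alpha_P|_Q\otimes v_{P/Q}=0\quad\text{in }\ext^j\Aff(Q)\otimes(\ZZ^n/\Lambda_Q).
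\end{equation}
In this case, choose lifts $\tilde v_{P/Q}\in\Lambda_P$, write $\sum_P\alpha_P|_Q\otimes\tilde v_{P/Q}=\sum_i\beta_i\otimes w_i$ with a basis $(w_i)$ of $\Lambda_Q$, and set
\begin{equation}\label{bdry}
 (\partial\alpha)_Q=\sum_{P>Q}(\iota_{\tilde v_{P/Q}}\alpha_P)|_Q-\sum_i\iota_{w_i}\beta_i\;\in\ext^{j-1}\Aff(Q).
\end{equation}
Here $\iota_v$ is contraction with the derivative in direction $v$. For $j=0$ we have $\partial\alpha=0$. A chain is balanced \emph{on} an open set if it is balanced at all $(d-1)$-cells meeting that set.
\end{definition}

Changing a lift changes both sums in \eqref{bdry} by the same amount. The definitions are compatible with refinement, and $\partial$ preserves boundedness. As there is no torsion, we may also compute with rational lifts. If we take them in a fixed complement $W\subseteq\QQ^n$ of $\Lambda_Q\otimes\QQ$, the second sum in \eqref{bdry} disappears.

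Balanced $(d,0)$-chains are tropical cycles. Given any $(d,0)$-chain $Y$ and rational functions $\phi_i$, we write $\{\phi_1,\dots,\phi_j\}Y$ for the chain with weights $Y_P\,\phi_1\wedge\dots\wedge\phi_j$. It is balanced at $Q$ if $Y$ is, and also if some $\phi_i$ vanishes on $Q$. If $Y$ is a cycle, then \eqref{bdry} gives
\begin{equation}\label{symbol}
 \partial\big(\{\phi_1,\dots,\phi_j\}Y\big)=\sum_i(-1)^{i-1}\{\phi_1,\dots,\phi_{i-1},\phi_{i+1},\dots,\phi_j\}(\phi_i\cdot Y).
\end{equation}

Recall that the \emph{Courant function} $x_\rho$ of a ray $\rho$ in a unimodular fan is linear on each cone, equal to $1$ on the generator of $\rho$, and equal to $0$ on the other generators. For a set $I=\{\rho_1,\dots,\rho_j\}$, taken in a fixed order, we abbreviate $\{x_{\rho_1},\dots,x_{\rho_j}\}$ to $x_I$.

\begin{lemma}\label{monomial}
Let $\alpha$ be a bounded $(d,j)$-chain in $X$. After refinement we can write $\alpha=\sum_I x_IY_I$, with bounded rational functions $x_\rho\ge0$ and $(d,0)$-chains $Y_I$ in $X$, such that the following holds. If $\alpha$ is balanced at $Q$, then for each $I$ either $Y_I$ is balanced at $Q$ or some $x_\rho$, $\rho\in I$, vanishes on $Q$.
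\end{lemma}

\begin{proof}
Write the weights as sums of products of bounded functions, and extend these to integer affine functions on $\RR^n$. Choose a frame for them and for the inequalities $\ell$ defining the cells of $\alpha$. Take a unimodular fan with support $\RR^n\times\RR^r_{\ge0}$ on whose cones no $\hat\ell$ changes sign. Its slice refines $\alpha$. We restrict its Courant functions $x_\rho$ to the slice.

Let $P$ be the slice of a cone $R$. By section \ref{frames}, the $x_\rho$ with $\rho\subseteq R$ are linearly independent in $\Aff(P)$. They span all functions defined over the frame, and the other $x_\rho$ vanish on $P$. Since $\Rec(P)=R\cap\{s=0\}$, a bounded function on $P$ involves only rays not contained in $\{s=0\}$. The Courant functions of such rays are bounded on the whole slice.

Expanding the weights therefore gives $\alpha=\sum x_IY_I$ with bounded factors. At a cell $Q$, the $x_I|_Q$ having no vanishing factor are linearly independent. So the last claim follows from \eqref{bal}.
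\end{proof}

\begin{lemma}\label{complex}
If $\alpha$ is balanced on an open set, then on this set $\partial\alpha$ is balanced and $\partial\partial\alpha=0$.
\end{lemma}

\begin{proof}
The claim is local, so we may assume that $\alpha$ is a balanced chain on a complete unimodular fan in $\RR^n$. Let $c_1,\dots,c_r$ be a basis of the group generated by the constants occurring in the weights. As above, $\alpha$ is a sum of terms $(c_J\wedge x_I)Y$, where $Y$ is an integer weight on the cones containing $I$ that is balanced at the $(d-1)$-cones containing $I$.

Replacing each cone $P$ of $Y$ by $P+\operatorname{span}(I)$ turns $Y$ into a cycle. This does not change the term, since $Y$ is unchanged in the open star of $I$, and some factor of $x_I$ vanishes on each cone outside it. The claim now follows from \eqref{symbol} and the rule $\phi\cdot(\psi\cdot Y)=\psi\cdot(\phi\cdot Y)$ of \cite[3.7]{AR}.
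\end{proof}

\begin{proposition}\label{coker}
A $k$-cycle is zero in $\Ab_k(X)$ if and only if it equals $\partial\alpha$ for a bounded balanced $(k+1,1)$-chain $\alpha$ in $X$.
\end{proposition}

\begin{proof}
For the ``if'' part, lemma \ref{monomial} lets us assume $\alpha=\{x\}Y$, where $x\ge0$ is bounded and vanishes on each $k$-cell at which $Y$ is unbalanced. Put $Z=\partial\alpha$. In $X\times\RR$ consider
\[
 F=\operatorname{graph}(x|_Y)-Y\times\{0\}+\{(p,t):p\in Z,\ t\le x(p)\},
\]
with the weights of $Y$ and $Z$. It is balanced at the vertical ridges because $Z$ is a cycle.

Let $Q$ be a $k$-cell of $Y$. At the graph of $x|_Q$, the third summand contributes $(0,-Z_Q)$ to the balancing sum. If $Y$ is balanced at $Q$, the first summand contributes $(0,Z_Q)$ and the second is balanced by itself. If $x|_Q=0$, the first two together contribute $(0,Z_Q)$. So $F$ is a cycle. The function $\max\{t,-1\}$ is bounded on $F$, and its divisor $Z\times\{-1\}$ pushes forward to $Z$.

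Conversely, consider $f_*(\phi\cdot Y)$. Choose polyhedral structures such that $\phi$ is affine on cells and $f$ maps cells onto cells. We also write $f$ for the linear part. If $f$ is injective on a cell $P$, let $\mu_P=[\Lambda_{f(P)}:f\Lambda_P]$. For a $(k+1)$-cell $P'$ of the target we set
\[
 \alpha_{P'}=\sum_{f(P)=P'}Y_P\,\mu_P\,\phi\circ(f|_P)^{-1}\in\Aff\bd(P').
\]
Fix a $k$-cell $Q'$ of the target and a complement $W$ of $\Lambda_{Q'}\otimes\QQ$. We take lifts in $W$ at $Q'$, and in $f^{-1}(W)$ at the $k$-cells $Q$ mapping onto $Q'$. For $P>Q$, multiplicativity of lattice indices gives
\begin{align*}
 \mu_Q\,f(\tilde v_{P/Q})&=\mu_P\,\tilde v_{f(P)/Q'} &&\text{if $f|_P$ is injective},\\
 \mu_Q\,\tilde v_{P/Q}&=\pm[\Lambda_{Q'}:f\Lambda_P]\,u_P &&\text{if $f(P)=Q'$},
\end{align*}
where $u_P$ generates $\Lambda_P\cap\ker f$. Thus the balancing sum of $\alpha$ at $Q'$ is
\[
 \sum_Q\mu_Q\,\phi\circ(f|_Q)^{-1}\otimes f\Big(\sum_{P>Q}Y_P\,\tilde v_{P/Q}\Big)=0.
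\]
The weight of $Q'$ in $f_*(\phi\cdot Y)$ is $\sum_Q\sum_{P>Q}\mu_QY_P\,\iota_{\tilde v_{P/Q}}(\phi|_P)$. The cells $P$ on which $f$ is injective contribute $(\partial\alpha)_{Q'}$. A cell with $f(P)=Q'$ contributes nothing. Indeed, if its fibres are bounded, it has exactly two faces $Q$ mapping onto $Q'$, and they occur with opposite signs. If its fibres are unbounded, then $\phi$ is constant along them. Hence $f_*(\phi\cdot Y)=\partial\alpha$.
\end{proof}

\section{The complex of stars}

Let $X\subseteq\RR^n$ be a polyhedral set with an admissible structure $\cX$. The letters $\sigma,\tau$ always denote bounded cells. We orient them and write $[\tau:\sigma]=\pm1$ for the incidence numbers.

\begin{definition}
For adapted $\Delta$, let $C^\Delta_{d,j}(\sigma)$ be the group of families $\alpha_P\in\ext^j\Aff(P\bd)$, indexed by the $d$-cells $P\supseteq\sigma$ of $\cX_\Delta$, that are balanced at all $(d-1)$-cells containing $\sigma$. Let $C_{d,j}(\sigma)$ be the union of these groups over all $\Delta$. For $\tau\supseteq\sigma$, forgetting the cells that do not contain $\tau$ gives a map $C_{d,j}(\sigma)\to C_{d,j}(\tau)$, $\alpha\mapsto\alpha^\tau$. The \emph{complex of stars} $K_k$ is
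\[
 K_k^m=\bigoplus_{\dim\sigma-j=m}C_{k+j,j}(\sigma),\qquad
 D\alpha=(-1)^{\dim\sigma}\partial\alpha+\sum_{\tau>\sigma}[\tau:\sigma]\,\alpha^\tau\quad\text{for }\alpha\in C_{k+j,j}(\sigma).
\]
\end{definition}

The group $\cZ_d(\sigma):=C_{d,0}(\sigma)$ consists of the cellular fan cycles in the star of $X$ along $\sigma$. All terms of $K_k$ are built from these groups:
\begin{equation}\label{terms}
 C_{d,j}(\sigma)\cong\bigoplus_{\tau\supseteq\sigma}\ext^{\,j-\dim\tau+\dim\sigma}\Aff(\sigma)\otimes\cZ_d(\tau).
\end{equation}
To see this, fix an integer affine retraction of $\RR^n$ onto the affine hull of $\sigma$. It splits each $\Aff(P\bd)$ into $\Aff(\sigma)$ and the span of the Courant functions of the unimodular cone transversal to $\sigma$ in $P\bd$. Monomials in these functions correspond to the faces $\sigma\subseteq\tau\subseteq P\bd$. Condition \eqref{bal} says that the coefficient of each monomial is balanced around the corresponding $\tau$.

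For fixed $\Delta$ the groups of fan cycles in \eqref{terms} have finite rank. The union over $\Delta$ cannot be avoided, as $\Ab_1(\RR^2)$ already has infinite rank. We can now state the main theorem.

\begin{theorem}\label{main}
For every polyhedral set $X$, every admissible structure on $X$ and every $k\geq0$, there is an isomorphism
\[
 \Ab_k(X)\cong H^0(K_k).
\]
It sends a cellular cycle to the collection of its stars at the vertices.
\end{theorem}

We deduce this from a local statement. For $U\subseteq B$ open, take the bounded $(d,j)$-chains in $X$ that are balanced on $\pi^{-1}(U)$, modulo those that vanish there. Let $\cG_{d,j}$ be the associated sheaf on $B$. Let $\cC_{d,j}$ be the subsheaf of sections that are locally defined on some $\cX_\Delta$.

For $p\in\RelInt(\sigma)$, a cell of $\cX_\Delta$ meets $\pi^{-1}(p)$ exactly when it contains $\sigma$. So $\cC_{d,j}$ is the cellular sheaf with values $C_{d,j}(\sigma)$. We write $\cZ_d=\cC_{d,0}$. Placing $\cG_{k+j,j}$ and $\cC_{k+j,j}$ in degree $-j$, we get bounded complexes of sheaves $\cG_k^\bullet$ and $\cC_k^\bullet$ with differential $\partial$.

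\begin{theorem}\label{local}
The inclusion $\cC_k^\bullet\to\cG_k^\bullet$ is a quasi-isomorphism.
\end{theorem}

This will be proved in section \ref{moving}. The other ingredient is that chains with $j\ge1$, unlike cycles, can be cut off.

\begin{lemma}\label{soft}
The global sections of $\cG_{d,j}$ are the bounded balanced $(d,j)$-chains in $X$. For $j\ge1$ the sheaf $\cG_{d,j}$ is soft.
\end{lemma}

\begin{proof}
A section over a closed set $S\subseteq B$ is given by finitely many chains $\alpha_i$ over open sets $U_i$ covering $S$, which agree over the overlaps. Subdivide $B$ so that each cell meeting $S$ lies in some $U_i$. Over the relative interior of such a cell, use the weights of that $\alpha_i$. This produces a single bounded chain $\alpha$ which represents the section and is balanced over a neighbourhood $U$ of $S$. For $S=B$ we get the first claim.

Now let $j\ge1$ and write $\alpha=\sum x_IY_I$ as in lemma \ref{monomial}. Choose a rational function $h\ge0$ on $B$ that vanishes outside $U$ and, near $S$, exceeds the suprema of all $x_\rho$. A large integer multiple of a finite maximum of functions $\max\{0,\epsilon-\|x-p\|_\infty\}$ will do. In each $x_I$, replace the first factor $x_\rho$ by $\min\{x_\rho,h\circ\pi\}$.

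The new chain is bounded and agrees with $\alpha$ over a neighbourhood of $S$. Suppose that $Y_I$ is unbalanced at $Q$. If $Q$ meets $\pi^{-1}(U)$, then some $x_\rho$ with $\rho\in I$ vanishes on $Q$. Otherwise $h\circ\pi$ vanishes on $Q$. In both cases a factor of the new term vanishes on $Q$. So every term is balanced everywhere.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{soft}, $H^q(B,\cG_{k+j,j})=0$ for $q,j\ge1$. The hypercohomology spectral sequence and proposition \ref{coker} give
\[
 \mathbb H^0(B,\cG_k^\bullet)=\operatorname{coker}\big(\partial:\Gamma(B,\cG_{k+1,1})\to Z_k(X)\big)=\Ab_k(X).
\]
By theorem \ref{local} we may replace $\cG_k^\bullet$ with $\cC_k^\bullet$. On a compact polytopal complex, the hypercohomology of a bounded complex of cellular sheaves is computed by its total complex of cellular cochains (see e.g.\ \cite{Cu}). For $\cC_k^\bullet$ this is $K_k$. The last assertion holds because these identifications are compatible with the maps from $\Gamma(B,\cZ_k)$, the group of cellular cycles.
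\end{proof}

We turn to the consequences. First, the theorems of \cite{AHR} and \cite{FR} need no hypothesis on the ambient fan.

\begin{corollary}
Let $X$ be the support of any rational fan. Then $\Ab_*(X)\cong Z_*^{\mathrm{fan}}(X)$, and every cycle $Z$ in $X$ is bounded rationally equivalent in $X$ to $\Rec(Z)$. For $Z,Z'\in Z_k(X)$ the following are equivalent.
\begin{enumerate}
\item[i)] $Z$ and $Z'$ are bounded rationally equivalent in $X$.
\item[ii)] $Z$ and $Z'$ are numerically equivalent in $\RR^n$.
\item[iii)] $\Rec(Z)=\Rec(Z')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a structure by pointed cones. Its only bounded cell is the origin, so $K_k^{-j}=\ext^j\RR\otimes Z_{k+j}^{\mathrm{fan}}(X)$ and $D=0$. Hence $Z$ is equivalent in $X$ to a unique fan cycle. In $\RR^n$, bounded rational equivalence, ii) and iii) coincide by \cite[5.7]{AHR}. So this fan cycle is $\Rec(Z)$, and the equivalences follow.
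\end{proof}

\begin{example}
Let $\dim X=1$, with vertex set $\mathcal V$ and set of bounded edges $\mathcal E$. Then $K_0^0=\ZZ^{\mathcal V}\oplus\bigoplus_e\Aff(e)$ and $K_0^1=0$. Eliminating the slopes, we find that $\Ab_0(X)$ is the quotient of $\ZZ^{\mathcal V}\oplus\RR^{\mathcal E}$ by the elements
\[
 [w]-[v]+l_e[e]\qquad\text{and}\qquad c\sum_{e>v}[e:v]F_e\,[e].
\]
On the left, $e$ is an edge from $v$ to $w$ of lattice length $l_e$. On the right, $c\in\RR$ and $F\in\cZ_1(v)$. So a vertex imposes one real relation for each independent fan curve in its star.
\end{example}

Next we separate the countable part of the Chow groups from the rest. Let $E\subseteq\RR$ be a subgroup containing the coordinates of all vertices. Let $\Aff_E$ denote the functions with constant term in $E$, and let $K_k^E\subseteq K_k$ be the subcomplex with weights in the exterior powers of $\Aff_E$.

\begin{corollary}\label{split}
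Let $d=\dim X$ and let $E$ be a countable $\QQ$-vector space as above. Then
\[
 \Ab_k(X)\cong\bigoplus_{i=0}^{d-k}H^i(K^E_{k+i})\otimes\ext^i(\RR/E).
\]
The groups $H^i(K^E_{k+i})$ are countable, and for $i=d-k$ this group is $H^{d-k}(B,\cZ_d)$.
\end{corollary}

\begin{proof}
Write $\RR=E\oplus V$. The splittings $\Aff(P\bd)=\Aff_E(P\bd)\oplus V$ are compatible with restriction, and all contractions vanish on $V$. As $\ext^iV$ is flat, we get a decomposition of complexes $K_k^m=\bigoplus_i(K^E_{k+i})^{m+i}\otimes\ext^iV$, which passes to cohomology. Each $K^E_{k+i}$ is countable, and in $K^E_d$ only $j=0$ occurs.
\end{proof}

Suppose now that $X$ is defined over $\QQ$. The proof of proposition \ref{exist}, with $r=1$, shows that after a dilation we may take all bounded cells to be unimodular lattice simplices. Dilations do not change Chow groups. For a vertex $v$, let $x_v$ be its barycentric coordinate composed with $\pi$. Define
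\[
 \Cl_k=\{\text{cellular $k$-cycles}\}\big/\big\langle\,\partial(\{x_v\}F): v\text{ a vertex},\ F\in\cZ_{k+1}(v)\,\big\rangle.
\]
The relations fire a vertex along a fan cycle in its star. They generalize the chip-firing moves on graphs \cite{BN}.

\begin{corollary}\label{rational}
If the bounded cells of $\cX$ are unimodular lattice simplices, then
\[
 \Ab_k(X)\otimes\QQ\cong(\Cl_k\otimes\QQ)\oplus\bigoplus_{i\ge1}H^i(B,\cZ_{k+i})\otimes\ext^i(\RR/\QQ),
\]
and the following are equivalent.
\begin{enumerate}
\item[i)] Every $k$-cycle in $X$ has a non-zero multiple equivalent to a cellular cycle.
\item[ii)] $\Ab_k(X)$ is countable.
\item[iii)] $H^i(B,\cZ_{k+i})\otimes\QQ=0$ for all $i\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $K_k^\QQ\otimes\QQ=K_k^\ZZ\otimes\QQ$. So by corollary \ref{split} it suffices to show, for all $k$, that $H^0(K_k^\ZZ)=\Cl_k$ and $H^i(K_k^\ZZ)=H^i(B,\cZ_k)$ for $i\ge1$.

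Identify simplices with their vertex sets. The $x_v$ with $v\in P\bd$ form a basis of $\Aff_\ZZ(P\bd)$. Hence for $j\geq1$ the sheaf $\cC^\ZZ_{d,j}$ is the direct sum, over the simplices $I$ with $j$ vertices, of the sheaves $\sigma\mapsto\cZ_d(\sigma\cup I)$. The value is zero if $\sigma\cup I$ is not a simplex.

Filter the cochain complex of such a summand by the dimension of $\sigma\cup I$. The graded piece belonging to $\tau\supseteq I$ is $\cZ_d(\tau)$ tensored with the cochains on the non-empty $\sigma$ satisfying $\tau\setminus I\subseteq\sigma\subseteq\tau$. It is acyclic unless $\tau=I$, in which case it is the cochain complex of the simplex $I$. So $\cC^\ZZ_{d,j}$ has no higher cohomology, and its global sections are $\bigoplus_Ix_I\cZ_d(I)$. The hypercohomology spectral sequence gives the claim.
\end{proof}

The sheaves of fan cycles cannot be replaced by the coefficient systems of tropical homology \cite{IKMZ}.

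\begin{example}
Let $X=\{(x,y,z)\in\RR^3:|z|\le\max\{|x|,|y|\}\le1\}$. This is a union of four pyramids with a common apex, so it is contractible. Each point lies in a three-dimensional cell, so the tropical coefficient systems $\mathcal F_p=\ext^p\ZZ^3$ are constant. Thus $H_q(X,\mathcal F_p)=0$ for all $p$ and all $q>0$. In particular, cycle classes and Abel--Jacobi invariants of curves in $X$ take values in trivial groups.

On the other hand, $\cZ_3$ is the constant sheaf $\ZZ$ on the interior $X^\circ$, extended by zero. As $X^\circ$ is homotopy equivalent to a circle,
\[
 H^2(X,\cZ_3)=H^2_c(X^\circ,\ZZ)\cong H_1(X^\circ,\ZZ)=\ZZ.
\]
By corollary \ref{split}, the uncountable group $\ext^2(\RR/\QQ)$ is a direct summand of $\Ab_1(X)$.
\end{example}

\section{Marked fans and elementary subdivisions}

This section contains the two facts about fans on which theorem \ref{local} rests.

\begin{definition}
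A \emph{marked fan} is a fan $\Theta$ whose cones have the form $L+\cone(e_1,\dots,e_m)$ for a fixed rational subspace $L$. The \emph{generators} $e_i$ are fixed integer vectors, one for each cone of dimension $\dim L+1$. Those of a cone $P$ are required to form a basis of $\Lambda_P/\Lambda_L$. Some generators are designated as \emph{marked}. We let $\Aff^0(P)\subseteq\Aff(P)$ consist of the functions whose linear part vanishes on the marked generators of $P$.

Let $\Omega\subseteq|\Theta|$ be an open union of relatively open cones. We denote by $M(\Theta)$ the complex of all chains on the cones meeting $\Omega$ that have weights in $\ext^*\Aff^0(P)$ and are balanced on $\Omega$. Unless specified, $\Omega=|\Theta|$.
\end{definition}

Marked generators will be the directions in which weights must stay bounded. We use two kinds of \emph{elementary subdivisions}, keeping $\Omega$ fixed.
\begin{enumerate}
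\item[(a)] Write $\Lambda_L=\Lambda_{L'}\oplus\ZZ v$. Replace $L$ by $L'$ and add the unmarked generators $v$ and $-v$.
\item[(b)] Let $L=0$ and let $e_1,e_2$ span a cone, with $e_2$ unmarked. Take the stellar subdivision at the new unmarked generator $e_1+e_2$.
\end{enumerate}

\begin{proposition}\label{wall}
If $\Theta'$ is an elementary subdivision of $\Theta$, then the inclusion $M(\Theta)\to M(\Theta')$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We consider only cones meeting $\Omega$. In case (a), let $S$ be the set of all cones. Let $y$ be the conewise linear function with $y(v)=1$ that vanishes on $L'$ and on the old generators, and put $\psi=\max\{y,0\}$. In case (b), let $S$ be the set of cones containing $e_1$ and $e_2$. With the Courant functions $x_1,x_2$ of $\Theta$, put
\[
 v=e_1,\qquad y=x_1-x_2,\qquad \psi=-\min\{x_1,x_2\}=\max\{y,0\}-x_1.
\]
In both cases $\Theta'$ arises by cutting each $P\in S$ into halves $P^\pm$ along the wall $P^0=P\cap\{y=0\}$. The function $\psi$ vanishes on the cones outside $S$ and on the marked generators. The projections $\pr:P\to P^0$, $x\mapsto x-y(x)v$, are compatible with faces in $S$. They send each marked generator to itself or to zero, so $\pr^*\Aff^0(P^0)\subseteq\Aff^0(P)$.

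Let $\alpha\in M(\Theta')$ be a $(d,j)$-chain with $\partial\alpha\in M(\Theta)$. We must show $\alpha\in M(\Theta)+\partial M(\Theta')$.

First we remove the weights on the walls. For $P\in S$ of dimension $d+1$, put $\tilde\alpha_P=\pr^*\alpha_{P^0}$. Let $Q\in S$ have dimension $d$. The $d$-cones of $\Theta'$ containing $Q^0$ are $Q^\pm$ and the $P^0$ with $P>Q$. Reduce the balancing condition of $\alpha$ at $Q^0$ modulo $v$. The terms of $Q^\pm$ disappear and $v_{P^0/Q^0}$ becomes $v_{P/Q}$. Hence $\tilde\alpha$ is balanced at $Q$.

Let $\beta$ have the weights $\psi\wedge\tilde\alpha_P$ on the cones $P^\pm$, and zero elsewhere. It is balanced at the $Q^\pm$ by what we just saw, at the $P^0$ because $\psi$ is continuous, and at the uncut cones because $\psi$ vanishes there. So $\beta\in M(\Theta')$. Since $\iota_v\tilde\alpha_P=0$, we have
\[
 (\partial\beta)_{P^0}=\iota_v(y\wedge\tilde\alpha_P)|_{P^0}=\alpha_{P^0}.
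\]
Thus $\alpha'=\alpha-\partial\beta$ has weight zero on all walls, and $\partial\alpha'=\partial\alpha\in M(\Theta)$.

It remains to see that $\alpha'$ does not jump across walls. For $Q\in S$ of dimension $d$, put $\eta=\alpha'_{Q^+}-\alpha'_{Q^-}\in\ext^j\Aff(Q)$. As $\Aff(Q)=\pr^*\Aff(Q^0)\oplus\ZZ y$, we can write $\eta=\pr^*\eta_0+y\wedge\pr^*\eta_1$. Balancing at $Q^0$ gives $\eta_0=0$. Also $\eta_1=(\partial\alpha')_{Q^0}=0$, because $\partial\alpha'\in M(\Theta)$. So $\alpha'$ is defined on $\Theta$. Finally, $Q^+$ contains all marked generators of $Q$, and therefore $\alpha'\in M(\Theta)$.
\end{proof}

The next argument goes back to De Concini and Procesi \cite{DP}. We repeat it to keep track of the marking.

\begin{lemma}\label{cofinal}
Let $\Theta$ be a marked fan with $L=0$. Let $\ell_1,\dots,\ell_m$ be integer linear forms, none of which takes opposite signs on two marked generators of the same cone. Then a sequence of subdivisions of type (b) leads to a fan on whose cones no $\ell_i$ changes sign.
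\end{lemma}

\begin{proof}
The hypothesis persists under these subdivisions, so it suffices to treat one form $\ell$. Call a two-dimensional cone \emph{bad} if $\ell$ takes values $a>0>b$ on its generators, and call $a-b$ its \emph{gap}. A bad cone has an unmarked generator. Subdivide a bad cone of maximal gap.

The new generator has value $a+b$, strictly between $b$ and $a$. Each of its neighbours lies in a cone of the old fan together with both old generators. Hence every new bad cone has a smaller gap than some old bad cone. So the maximal gap, or else the number of cones attaining it, decreases, and the process stops.
\end{proof}

\section{Moving chains into fan position}\label{moving}

We now prove theorem \ref{local}. The plan is to write a given chain as the slice of a chain on a fan in $\RR^n\times\RR^r$, to simplify the latter with proposition \ref{wall}, and to slice again.

Fix a frame $\gamma$. For a rational cone $R$ with non-empty slice $P$, let $\mu_R$ be the index in $\ZZ^r$ of the projection of $\Lambda_R$. If $\beta$ is a chain on a fan in $\RR^n\times\RR^r_{\geq0}$, let $\slice\beta$ be the chain with weights $\mu_R\,\beta_R|_P$. This is compatible with refinement.

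\begin{lemma}\label{slicing}
Let $R'$ be a cone of codimension one in $\beta$ with non-empty slice $Q$. If $\beta$ is balanced at $R'$, then $\slice\beta$ is balanced at $Q$ and $(\partial\slice\beta)_Q=(\slice\partial\beta)_Q$. Conversely, if the weights of $\beta$ are sums of products of linear forms and $\slice\beta$ is balanced at $Q$, then $\beta$ is balanced at $R'$.
\end{lemma}

\begin{proof}
A complement $W\subseteq\QQ^n$ of $\Lambda_Q\otimes\QQ$ is also a complement of $\Lambda_{R'}\otimes\QQ$ in $\QQ^{n+r}$. We take all lifts in $W$. For $R>R'$ with slice $P$, the group $\Lambda_P/\Lambda_Q$ has index $\mu_{R'}/\mu_R$ in $\Lambda_R/\Lambda_{R'}$. Hence $\mu_R\,\tilde v_{P/Q}=\mu_{R'}\,\tilde v_{R/R'}$.

So the expressions \eqref{bal} and \eqref{bdry} for $\slice\beta$ are $\mu_{R'}$ times the restrictions to $Q$ of those for $\beta$. For the converse, recall that linear forms on $R'$ inject into $\Aff(Q)$.
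\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
Fix $p\in\RelInt(\sigma)$ and translate it to the origin. We write $\cC_p\subseteq\cG_p$ for the stalks, summed over all $(d,j)$. Given a germ $\alpha\in\cG_p$ of a $(d,j)$-chain with $\partial\alpha\in\cC_p$, we must show $\alpha\in\cC_p+\partial\cG_p$.

\emph{Step 1: The star.} Represent $\alpha$ by a bounded chain whose cells are defined by inequalities $\ell_i\geq0$ from a list $\ell_1,\dots,\ell_m$. Choose an adapted $\Delta$ so fine that $\partial\alpha\in C^\Delta(\sigma)$ and that the linear parts of the $\ell_i$ do not change sign on any cone of $\Delta$.

The tangent cones at $p$ of the cells of $\cX_\Delta$ form a marked fan $\Sigma$, with $L$ the span of $\sigma$. Its unmarked generators are lifts $\tilde v_{\tau/\sigma}\in\Lambda_\tau$ for the bounded $\tau>\sigma$. Its marked generators are the primitive vectors of the rays $\delta\in\Delta$ with $\sigma+\delta\in\cX_\Delta$. The lattice condition holds by admissibility, and $M(\Sigma)=C^\Delta(\sigma)$.

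Subdivisions of type (a) lead from $\Sigma$ to a marked fan $\Sigma_0$ with $L=0$. Let $\nu$ be the conewise linear function on $\Sigma_0$ that is $0$ on the marked and $1$ on the unmarked generators. For small $\epsilon>0$, the sets
\[
 X_\epsilon=\{x\in|\Sigma|:\nu(x)<\epsilon\}
\]
are the preimages under $\pi$ of a basis of open neighbourhoods of $p$. Thus $M(\Sigma)\subseteq M(\Sigma_0)\subseteq\cG_p$. Fix such an $\epsilon$ for which $\alpha$ is balanced on $X_\epsilon$ and $\partial\alpha$ agrees there with a chain $c\in M(\Sigma)$.

\emph{Step 2: Lifting.} Let $\cH$ be a finite set of integer affine functions on $\RR^n$ containing
\begin{itemize}
\item the $\ell_i$ and linear inequalities for the cones of $\Sigma_0$,
\item the constant $\epsilon$ and an extension of $(\epsilon-\nu)|_\theta$ for each $\theta\in\Sigma_0$,
\item extensions of the functions occurring in the weights of $\alpha$ and $c$.
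\end{itemize}
Pick a point in each cell of the arrangement $\cH$, and add its coordinates to $\cH$ as constant functions. This does not change the arrangement. Now choose a frame $\gamma$ as in lemma \ref{frame}.

Sign vectors give an incidence-preserving bijection $P\mapsto\hat P$ between the cells of the arrangement and the cones into which the forms $\hat\ell$ cut $\RR^n\times\RR^r_{>0}$. Each $P$ contains a point $A\gamma$ with an integer matrix $A$. The $s$ with $(As,s)\in\operatorname{span}\hat P$ form a rational subspace containing $\gamma$, hence all of $\RR^r$. So $\mu_{\hat P}=1$. Under the bijection, $X_\epsilon$ corresponds to
\[
 \hat X_\epsilon=\{(x,s)\in|\Sigma|\times\RR^r_{>0}:\nu(x)<\hat\epsilon(s)\}.
\]
Replacing each cell $P$ by $\hat P$ and each function $\ell$ by $\hat\ell$, we obtain chains $\hat\alpha$ and $\hat c$ on $\hat X_\epsilon$ with slices $\alpha$ and $c$. By lemma \ref{slicing}, $\hat\alpha$ is balanced on $\hat X_\epsilon$ and $\slice\partial\hat\alpha=\slice\hat c$. All weights are built from linear forms, so $\partial\hat\alpha=\hat c$.

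The integer form $\hat\epsilon$ is positive on $\RR^r_{>0}$. After renumbering we may therefore assume $\hat\epsilon(s)\ge s_1$.

\emph{Step 3: Crossing the walls.} For $\theta\in\Sigma_0$, let
\[
 \bar\theta=\{(x,s)\in\theta\times\RR^r_{\ge0}:\nu(x)\le s_1\}.
\]
Write $b_1,\dots,b_r$ for the standard basis of $\RR^r$. The cone $\bar\theta$ is unimodular. It is generated by the $(0,b_i)$ and the vectors $(e,\nu(e)b_1)$, where $e$ runs through the generators of $\theta$. These cones and their faces form a fan $\Theta$, in which we mark the generators $(e,0)$ with $e$ marked. We take
\[
 \Omega=\bigcup_\theta\RelInt(\bar\theta)=\{(x,s)\in|\Sigma|\times\RR^r_{>0}:\nu(x)<s_1\}.
\]
This set is open in both $|\Theta|$ and $\hat X_\epsilon$. We restrict $\hat\alpha$ and $\hat c$ to it. Then $\hat c\in M(\Theta)$.

By the choice of $\Delta$, lemma \ref{cofinal} applies to $\hat\ell_1,\dots,\hat\ell_m$. Let $\Theta'$ be the resulting subdivision. A cell $P=\{\ell_i\ge0,\ i\in J\}$ of the original chain $\alpha$ lifts to $\{\hat\ell_i\ge0,\ i\in J\}$, which meets $|\Theta|$ in a union of cones of $\Theta'$. The marked generators of these cones lie in $\Rec(P)\times\{0\}$. As $\alpha$ is bounded, it follows that $\hat\alpha\in M(\Theta')$. Repeated use of proposition \ref{wall} now yields
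\[
 \hat\alpha=a+\partial\beta\qquad\text{with }a\in M(\Theta),\ \beta\in M(\Theta').
\]

\emph{Step 4: Slicing.} The slice of $\Omega$ is $X_{\gamma_1}\subseteq X_\epsilon$. By lemma \ref{slicing}, the chains $\slice a$ and $\slice\beta$ are balanced on $X_{\gamma_1}$, and there
\[
 \alpha=\slice a+\partial\slice\beta.
\]
The generators of $\Theta'$ lying in $\{s=0\}$ are exactly the marked ones. So the recession cone of each cell of $\slice\beta$ is spanned by marked generators. Hence $\slice\beta$ is bounded and defines a germ in $\cG_p$.

The slice of $\bar\theta$ is $\theta\cap\{\nu\le\gamma_1\}$, so the germ of $\slice a$ lies in $M(\Sigma_0)$. Its boundary is $c\in M(\Sigma)$. Applying proposition \ref{wall} to the subdivisions leading from $\Sigma$ to $\Sigma_0$, we get $\slice a\in M(\Sigma)+\partial M(\Sigma_0)$. Therefore $\alpha\in\cC_p+\partial\cG_p$, as required.
\end{proof}

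\end{document}
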